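# A steady helical drift regularizes the 3D Navier–Stokes equations, with the optimal threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli, Hofmanová, Luo and Nilssen showed that a deterministic transport term $\Pi(v\cdot\nabla\xi)$ in the 3D vorticity equation prevents blow-up up to a given time, for data in an enstrophy ball outside a set of small measure. They asked whether one field $v$ can work for the whole ball. We prove that the steady field $v=A(\cos z,\sin z,0)$ works for every datum of size at most $K$, for all time and with external forces, once $A\ge CK^4$. The exponent 4 is optimal among all Lipschitz drifts: for global regularity in the forced problem, and for the enstrophy bound in the unforced one. An amplitude proportional to $\|\xi\|_{L^2}^4$ gives a single enstrophy-preserving term that makes the equation globally well posed for all data. We also treat the energy-preserving term $\Pi(v\cdot\nabla u)$ in the velocity equation, again with the optimal exponent.

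## 1. Introduction

### 1.1 Setting

Let $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, with normalized measure and coordinates $x=(x_h,z)$. The unit torus used in [FHLN] is obtained by parabolic rescaling.

Let $H^m$ be the space of mean-zero divergence-free fields with norm $\|w\|_m=\||\nabla|^mw\|_{L^2}$. Write $H=H^0$ and $\|\cdot\|=\|\cdot\|_0$, and let $\Pi$ be the orthogonal projection of $L^2$ onto $H$. The curl is an isometry of $H^{m+1}$ onto $H^m$.

A *drift* is a measurable divergence-free field $v(t,x)$ that is bounded on bounded time intervals. We write $\operatorname{Lip}(v)$ for the supremum over $t$ of the Lipschitz constant of $v(t,\cdot)$.

The equation of [FHLN], with a force added, is
$$\partial_t\xi+\mathcal L_u\xi=\Delta\xi+\Pi(v\cdot\nabla\xi)+\operatorname{curl}f,\qquad u=\operatorname{curl}^{-1}\xi,\tag{1}$$
where $\mathcal L_u\xi=u\cdot\nabla\xi-\xi\cdot\nabla u=-\operatorname{curl}(u\times\xi)$. The data are $\xi_0\in H$ and $f\in L^2(0,\infty;H)$, and their *size* is
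$$K=\Big(\|\xi_0\|^2+\int_0^\infty\|f\|^2dt\Big)^{1/2}.$$
The transport term is skew-symmetric, so it does not appear in the enstrophy balance.

We also consider the velocity form
$$\partial_tu+\Pi(u\cdot\nabla u)=\Delta u+\Pi(v\cdot\nabla u)+f,\tag{2}$$
in which the added term preserves energy instead. Throughout, "the solution" means the unique maximal strong solution of Section 2.

### 1.2 Previous results

- Flandoli and Luo [FL] showed that a suitable transport noise in (1) gives global existence with high probability, for each datum in a prescribed ball of $H$.
- Flandoli, Hofmanová, Luo and Nilssen [FHLN, Theorem 1] deduced a deterministic statement for $f=0$. Given $K,T,\varepsilon>0$ and a probability measure $\mu$ on $\{\|\xi_0\|\le K\}$, there is a drift for which the data with lifespan at least $T$ have $\mu$-measure at least $1-\varepsilon$. The drift is built from a sample of approximated Brownian motions, and its size is not estimated. Removing the exceptional set is left open there, after Theorem 1 and in the remark closing Section 3.
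- For (2), Agresti [A] proved that for $s>1/2$ a suitable transport noise gives a global smooth solution with probability at least $1-\varepsilon$, for each datum in a prescribed ball of $H^s$. His theorem also covers Besov data and forces.
- For scalar equations, suppression of blow-up by deterministic flows is well developed [IXZ, BH], building on [CKRZ]. Feng, Shi and Wang [FSW] used planar helical flows for this purpose. As [FHLN] points out, the Leray projection prevents a direct application of the scalar method to (1).
- A large Coriolis term, which is conservative but not of transport type, gives global regularity on balls of data [BMN].

To my knowledge, no drift was known to give global solutions on a whole large ball, for either (1) or (2).

### 1.3 New results

Let
$$V(x)=(\cos z,\ \sin z,\ 0),\qquad\text{so that }\operatorname{Lip}(AV)=A.$$

**Theorem 1 (the whole ball, for all time).** There is an absolute constant $C_*$ with the following property. If $v=AV$ and $A\ge C_*K^4$, then the solution of (1) is global, and
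$$\|\xi(t)\|^2+\int_0^t\|\xi\|_1^2\le 2K^2\qquad\text{for all }t\ge0.$$
If $f=0$, then also $\|\xi(t)\|\le 2e^{-t}\|\xi_0\|$.

This answers the question of [FHLN]. It gives their theorem with $\varepsilon=0$ and $T=\infty$, for an explicit steady field.

**Theorem 2 (one equation for all data).** Fix $\gamma\ge4C_*$. For every $\xi_0\in H$ and $f\in L^2(0,\infty;H)$, the equation
$$\partial_t\xi+\mathcal L_u\xi=\Delta\xi+\gamma\|\xi\|^4\,\Pi(V\cdot\nabla\xi)+\operatorname{curl}f\tag{3}$$
has a unique global solution, and $\sup_t\|\xi(t)\|\le2K$.

For (2) we take $u_0\in H^s$ and $f\in L^2(0,\infty;H^{s-1})$, with size
$$K_s=\Big(\|u_0\|_s^2+\int_0^\infty\|f\|_{s-1}^2dt\Big)^{1/2}.$$

**Theorem 3 (velocity form).** Let $\frac12<s\le\frac34$. There is a constant $C_s$ such that the solution of (2) with $v=AV$ is global whenever
$$A\ge\max\{1,\ C_sK_s^{4/(2s-1)}\}.$$

By embedding, this covers every ball of $H^s$ for every $s>1/2$. It is a deterministic, quantitative counterpart of the $H^s$ result of [A], with no exceptional event.

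**Theorem 4 (optimality).** Let $A\ge1$, and let $v$ be any drift, possibly time dependent, with $\operatorname{Lip}(v)\le A$.

(a) There are data with $\xi_0=0$ and $K\le CA^{1/4}$ for which the solution of (1) blows up in finite time.

(b) For $\frac12<s\le\frac34$, there are data with $u_0=0$ and $K_s\le C'_sA^{(2s-1)/4}$ for which the solution of (2) blows up in finite time.

(c) For every $M>1$ there is a smooth $\xi_0$ with $\|\xi_0\|\le C_MA^{1/4}$ such that the solution of (1) with $f=0$ satisfies $\|\xi(t)\|>M\|\xi_0\|$ at some time.

The constants do not depend on $A$ or $v$.

Let $K_{\rm crit}(v)$ be the supremum of those $K$ for which all data of size at most $K$ give global solutions of (1). Theorems 1 and 4(a) give
$$cA^{1/4}\le K_{\rm crit}(AV)\le\sup_{\operatorname{Lip}(v)\le A}K_{\rm crit}(v)\le CA^{1/4}\qquad(A\ge1).$$

Theorems 1–3 use only textbook facts. Parts (a) and (b) of Theorem 4 use the recent forced blow-up theorem [O, LR], and part (c) uses norm inflation for the Euler equations [L]. These inputs are stated in Section 6. For $f=0$, optimality is claimed for the enstrophy bound only, not for regularity itself.

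### 1.4 Method

Fields depending only on $z$ have no nonlinear self-interaction. For the remaining part of the velocity we prove an $L^2_tL^\infty_x$ bound that gains a factor $A^{-1/4}$.

The main step is handling the Leray projection. On each horizontal Fourier mode, $\Pi(V\cdot\nabla)$ splits into two Jacobi matrices. The projection changes their coefficients by a sequence whose first moment is bounded uniformly in the mode. This is enough to prove a sharp hypoelliptic inequality.

Several ideas are borrowed. Dimension reduction by a shear is from [BH], and the helical profile is from [FSW]. Three-term recurrences for sinusoidal shears go back to [MS]. The form of the linear estimate follows kinetic hypoellipticity [B, ABN]. The nonlinear bootstrap resembles the one used for rotating fluids [CDGG].

We write $\lesssim$ for an inequality up to a constant that is absolute, or depends only on $s$, unless stated otherwise.

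## 2. Local theory

Let $\mathcal X^s_T=C([0,T];H^s)\cap L^2(0,T;H^{s+1})$. A solution of (2) on $[0,T]$ is a field $u\in\mathcal X^s_T$ satisfying the equation in the sense of distributions. For (1) and (3) we require $\xi\in\mathcal X^0_T$, that is, $u\in\mathcal X^1_T$. We recall the standard construction.

After applying $\operatorname{curl}^{-1}$ to (1) and (3), all three equations read
$$\partial_tu-\Delta u=-\Pi(u\cdot\nabla u)+d(u)+f.$$
In (1) and (2), $d$ is linear and $\|d(u)\|\le\|v\|_{L^\infty}\|u\|_1$. In (3), $d:H^1\to H$ is Lipschitz on bounded sets. For $\frac12<s\le1$, the product and Agmon inequalities give
$$\|\Pi(u\cdot\nabla u')\|_{s-1}\lesssim\|u\|_{L^\infty}\|u'\|_s+\|u'\|_{L^\infty}\|u\|_s,\qquad \|u\|_{L^\infty}\lesssim\|u\|_s^{s-\frac12}\|u\|_{s+1}^{\frac32-s}.\tag{4}$$

As maps from $\mathcal X^s_T$ to $L^2(0,T;H^{s-1})$, the bilinear term therefore gains a factor $T^{(2s-1)/4}$, and $d$ gains a factor $T^{s/2}$. The energy estimate for the heat equation and the contraction principle give a unique maximal solution on an interval $[0,\tau)$. If $\tau<\infty$, then $\|u(t)\|_s$ is unbounded.

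For a prescribed drift, (4) also gives, on bounded time intervals,
$$\tfrac d{dt}\|u\|_s^2\le C_v(1+\|u\|_{L^\infty}^2)\|u\|_s^2+C\|f\|_{s-1}^2.$$
Hence
$$\tau<\infty\quad\Longrightarrow\quad\int_0^\tau\|u\|_{L^\infty}^2dt=\infty.\tag{5}$$
The same construction solves the linear equations below globally.

## 3. An inequality for Jacobi matrices

Fix $\kappa\ge1$. For a complex sequence $x=(x_n)_{n\in\mathbb Z}$, put $|x|_m^2=\sum_n(\kappa^2+n^2)^m|x_n|^2$. For $\beta\ge1$ and $\lambda\in\mathbb R$, put
$$\sigma=\max\{\beta^{-1/4},\ (1-|\lambda|)_+^{1/2}\},\qquad R=(\beta\sigma)^{1/3}.$$
Since $\beta\sigma^4\ge1$, we have
$$\sigma\le1,\qquad R\ge\beta^{1/4}\ge1,\qquad\beta^{-1}\le\sigma^2R^{-2}.\tag{6}$$

**Lemma 5.** Suppose that
$$\tfrac12\le b_n\le1,\qquad b_{-1-n}=b_n,\qquad\sum_{n\ge0}(n+1)(1-b_n)\le1,\tag{7}$$
and let $(Jx)_n=\frac12(b_nx_{n+1}+b_{n-1}x_{n-1})$. Then, with an absolute constant,
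$$R^2|x|_0^2\lesssim|x|_1^2+\beta^2|(J-\lambda)x|_{-1}^2.$$

*Proof.* The map $x_n\mapsto(-1)^nx_n$ conjugates $J$ to $-J$, so we may assume $\lambda\ge0$. Put $g=(J-\lambda)x$, and normalize so that $|x|_1\le1$ and $|g|_{-1}\le1/\beta$. Write
$$X=|x|_0,\qquad Y^2=X^2+R^{-2},\qquad e_n=1-b_n.$$
We must show $X\lesssim1/R$. Since $X\le1/\kappa$, we may assume $\kappa<R$.

**Step 1: differences.** We have the identity
$$\langle(1-J)x,x\rangle=\tfrac12\sum b_n|x_{n+1}-x_n|^2+\tfrac12\sum e_n(|x_n|^2+|x_{n+1}|^2).$$
The left side equals $(1-\lambda)X^2-\langle g,x\rangle$, which is at most $\sigma^2X^2+1/\beta$. By (6) and (7),
$$\sum_n|x_{n+1}-x_n|^2\le4\sigma^2Y^2.\tag{8}$$

**Step 2: a pointwise bound.** We claim that, for an absolute constant $C_1\ge1$,
$$|x_n|^2\le C_1Y^2/R\qquad(|n|\le R).\tag{9}$$

If $\sigma=\beta^{-1/4}$, then $\sigma=1/R$, and (8) gives
$$|x_n|^2\le2X\Big(\sum_j|x_{j+1}-x_j|^2\Big)^{1/2}\le4Y^2/R.$$

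Otherwise $\sigma^2=1-\lambda$. Write $\lambda=\cos\varphi$ with $0<\varphi\le\pi/2$, so that $\sin\varphi\ge\sigma$. The interval $[R,3R]$ contains at least $R$ integers. By (8), one of them, $m$, satisfies
$$|x_m|^2+\sigma^{-2}|x_{m+1}-x_m|^2\le5Y^2/R.$$
Since $\kappa<R$, the Cauchy–Schwarz inequality gives
$$\sum_{j=1}^m|g_j|\le(30R^3)^{1/2}/\beta=\sqrt{30}\,\sigma R^{-3/2}.$$
Also $|x_{m+1}-\lambda x_m|\le|x_{m+1}-x_m|+\sigma^2|x_m|$. Together these bounds give
$$Z:=|x_m|+\sigma^{-1}|x_{m+1}-\lambda x_m|+2\sigma^{-1}\sum_{j=1}^m|g_j|\lesssim YR^{-1/2}.\tag{10}$$

Rewrite $(J-\lambda)x=g$ as
$$x_{j+1}+x_{j-1}-2\lambda x_j=r_j,\qquad r_j=2g_j+e_jx_{j+1}+e_{j-1}x_{j-1}.$$
Let $S_j=\sin(j\varphi)/\sin\varphi$, so that $|S_j|\le\min\{j,1/\sigma\}$ for $j\ge0$. Solving the recurrence downward from $m$ gives, for $0\le n\le m$,
$$x_n=x_m\cos((m-n)\varphi)-(x_{m+1}-\lambda x_m)S_{m-n}+\sum_{j=n+1}^mS_{j-n}r_j.$$
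Therefore
$$|x_n|\le Z+\sum_{j=n+1}^m(j-n)\big(e_j|x_{j+1}|+e_{j-1}|x_{j-1}|\big)\le Z+e_n|x_n|+\sum_{l=n+1}^{m+1}q_l|x_l|,$$
where $q_l=le_{l-1}+(l+1)e_l$. By (7), $e_n\le\frac12$ and $\sum_{l\ge1}q_l\le2$.

Put $Z_n=Z+\sum_{l=n+1}^{m+1}q_l|x_l|$. We have shown that $|x_n|\le2Z_n$ for $0\le n\le m$. This also holds for $n=m+1$, because $|x_{m+1}|\le Z$. Thus $Z_{n-1}\le(1+2q_n)Z_n$, and so
$$|x_n|\le2\exp(4)\,Z\qquad(0\le n\le m).$$
With (10), this proves (9) for $n\ge0$. The reflection $x_n\mapsto x_{-n}$ commutes with $J$ and preserves the norms, so (9) also holds for $n<0$.

**Step 3: absorption.** Let $\varepsilon=1/(6C_1)$. If $R<1/\varepsilon$, then $X\le1\le1/(\varepsilon R)$. Otherwise, split the sum defining $X^2$ at $|n|=\varepsilon R$. Using $|x|_1\le1$ and (9),
$$X^2\le(\varepsilon R)^{-2}+(2\varepsilon R+1)\frac{C_1Y^2}R\le(\varepsilon R)^{-2}+\tfrac12(X^2+R^{-2}).$$
Hence $X\lesssim1/R$. ∎

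## 4. The linear estimate

Write $\mathcal T=\Pi(V\cdot\nabla)$, and regard $V$ as a vector in $\mathbb R^2$ when convenient. Decompose a field as
$$w=\bar w(z)+w_{\ne},\qquad w_{\ne}=\sum_{k\in\mathbb Z^2\setminus\{0\}}w_k(z)e^{ik\cdot x_h}.$$
For $A>0$ and $k\ne0$, define
$$\mu_k(z)=\Big(|k|^6+(A|k|)^{3/2}+A^2\,(k\cdot V'(z))^2\Big)^{1/6},$$
$$D_k(w)=\int_{\mathbb T}\big(\mu_k^2|w_k|^2+|\partial_zw_k|^2\big)dz,\qquad D(w)=\sum_{k\ne0}D_k(w).$$

### 4.1 One horizontal mode

Fix $k=\kappa(\cos\theta,\sin\theta)\ne0$ with $\kappa=|k|$, and put $\beta=A\kappa$. Then $k\cdot V=\kappa\cos(z-\theta)$. Let
$$H_k=\{h\in L^2(\mathbb T;\mathbb C^3):\ ik\cdot(h_1,h_2)+\partial_zh_3=0\},\qquad\|h\|_{k,m}^2=\sum_n(\kappa^2+n^2)^m|\hat h(n)|^2.$$
Let $J_k$ be multiplication by $\cos(z-\theta)$ followed by orthogonal projection onto $H_k$. On the mode $k$, the operator $A\mathcal T$ acts as $i\beta J_k$.

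**Lemma 6.** For all $\lambda\in\mathbb R$ and $h\in H_k$,
$$\int_{\mathbb T}\mu_k^2|h|^2dz\lesssim Q^2:=\|h\|_{k,1}^2+\beta^2\|(J_k-\lambda)h\|_{k,-1}^2.$$

*Proof.* Translating in $z$, we may replace $z-\theta$ by $z$. Then
$$\mu_k^2\le\kappa^2+\beta^{1/2}+(\beta|\sin z|)^{2/3}.\tag{11}$$
If $\beta\le1$, the right side is at most $3\kappa^2$ and the claim follows. Assume $\beta\ge1$.

An orthonormal basis of $H_k$ is formed by the fields $p^\perp e^{inz}$ and $p_ne^{inz}$, $n\in\mathbb Z$, where
$$p^\perp=\frac{(-k_2,k_1,0)}\kappa,\qquad p_n=\frac{(-nk/\kappa,\ \kappa)}{\sqrt{\kappa^2+n^2}}.$$
Since $p^\perp\cdot p_n=0$ for all $n$, the operator $J_k$ is the direct sum of two matrices of the form in Lemma 5. The first has $b_n\equiv1$. The second has
$$b_n=p_n\cdot p_{n+1}=\frac{\kappa^2+n(n+1)}{\sqrt{(\kappa^2+n^2)(\kappa^2+(n+1)^2)}}>0.$$
For the second matrix, $b_{-1-n}=b_n$ and
$$0\le1-b_n\le1-b_n^2=\frac{\kappa^2}{(\kappa^2+n^2)(\kappa^2+(n+1)^2)}\le\frac12.$$
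Using $n+1\le2n+1$, we obtain a telescoping sum:
$$\sum_{n\ge0}(n+1)(1-b_n)\le\kappa^2\sum_{n\ge0}\Big(\frac1{\kappa^2+n^2}-\frac1{\kappa^2+(n+1)^2}\Big)=1.$$
Both matrices thus satisfy (7), and Lemma 5 gives
$$\int|h|^2\lesssim R^{-2}Q^2.\tag{12}$$
The first term of (11) is controlled by $\|h\|_{k,1}^2$. The second is controlled by (12), since $R^2\ge\beta^{1/2}$.

For the third term, choose $\epsilon=\pm1$ with $\epsilon\lambda=|\lambda|$. Since $\sin^2z\le2(1-\epsilon\cos z)$ and $\int\cos z\,|h|^2=\langle J_kh,h\rangle$,
$$\frac12\int\sin^2z\,|h|^2\le(1-|\lambda|)\int|h|^2+|\langle(J_k-\lambda)h,h\rangle|\le\sigma^2\int|h|^2+\frac{Q^2}\beta\lesssim\sigma^2R^{-2}Q^2.$$
The last step uses (6) and (12). By Hölder's inequality,
$$\beta^{2/3}\int|\sin z|^{2/3}|h|^2\le\beta^{2/3}\Big(\int\sin^2z\,|h|^2\Big)^{1/3}\Big(\int|h|^2\Big)^{2/3}\lesssim(\beta\sigma)^{2/3}R^{-2}Q^2=Q^2.\qquad∎$$

### 4.2 The evolution

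We allow a variable amplitude, which is needed for Theorem 2.

**Proposition 7.** Let $a:[0,T]\to[A,16A]$ be measurable, and let $w\in\mathcal X^0_T$ solve
$$\partial_tw=\Delta w+a(t)\mathcal Tw+F,\qquad F\in L^2(0,T;H^{-1}).$$
Put $E^2=\|w(0)\|^2+\int_0^T\|F\|_{-1}^2dt$. Then
$$\|w(t)\|^2+\int_0^t\|w\|_1^2\le E^2\quad(t\le T),\qquad\int_0^TD(w)\,dt\lesssim E^2.\tag{13}$$
The constant does not depend on $A$, $a$ or $T$.

*Proof.* The first bound is the energy estimate, since $\mathcal T$ is skew-symmetric.

For the second, let $r(t)=A^{-1}\int_0^ta$, so that $1\le dr/dt\le16$, and put $W(r(t))=w(t)$. On $[0,r(T)]$,
$$(\partial_r-A\mathcal T)W=\frac Aa(\Delta w+F).$$
Extend $W$ to $r>r(T)$ by solving $(\partial_r-A\mathcal T)W=\Delta W$ forward from $w(T)$. Extend it to $r<0$ by solving $(\partial_r-A\mathcal T)W=-\Delta W$ backward from $w(0)$. Each problem is parabolic in the direction in which it is solved, and the energy estimate applies to both.

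The extension is continuous with values in $H$, so its derivative has no singular part at the junctions. Hence
$$\int_{\mathbb R}\Big(\|W\|_1^2+\|(\partial_r-A\mathcal T)W\|_{-1}^2\Big)dr\lesssim E^2.$$

Take the Fourier transform in $r$, with dual variable $\omega$. On the mode $k$, the operator $\partial_r-A\mathcal T$ becomes $-i\beta(J_k-\omega/\beta)$. Apply Lemma 6 with $\lambda=\omega/\beta$, integrate in $\omega$, and sum over $k$. Plancherel's theorem gives $\int_{\mathbb R}D(W)\,dr\lesssim E^2$. Since $dt\le dr$, the claim follows. ∎

### 4.3 What $D$ controls

Let $\Lambda$ be the horizontal Fourier multiplier with symbol $\max\{1,|k|\}^s$.

**Lemma 8.** For $w\in H^1$ and $A>0$,
$$\|w_{\ne}\|^2\le A^{-1/2}D(w),\qquad\|\operatorname{curl}^{-1}w_{\ne}\|_{L^\infty}^2\lesssim A^{-1/2}D(w).\tag{14}$$
If $A\ge1$ and $\frac12<s\le\frac34$, then also
$$\|\Lambda^{-1}w_{\ne}\|_{L^\infty}^2\lesssim A^{\frac12-s}D(w).\tag{15}$$

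*Proof.* The first bound follows from $\mu_k^2\ge A^{1/2}$.

**A lattice sum.** For $L=1,2,4,\dots$ and $q\in\{1,2\}$, let
$$\Sigma_q(L)=\sup_z\sum_{L\le|k|<2L}\mu_k(z)^{-q}.$$
Fix $z$. Since $V'(z)$ is a unit vector, for each integer $0\le j<2L$ the set $\{|k|<2L,\ j\le|k\cdot V'(z)|<j+1\}$ lies in two rectangles of size $1\times4L$. It therefore contains $O(L)$ lattice points.

Use $\mu_k\ge(AL)^{1/4}$ when $j=0$, and $\mu_k\ge(Aj)^{1/3}$ when $j\ge1$. Alternatively, use $\mu_k\ge L$ for all terms. This gives
$$\Sigma_q(L)\lesssim L^{1-q/4}A^{-q/4}+L^{2-q/3}A^{-q/3},\qquad\Sigma_q(L)\lesssim L^{2-q}.$$
We apply the first bound for $L\le\sqrt A$ and the second for $L>\sqrt A$. Summing over dyadic $L$,
$$\sum_LL^{-1}\Sigma_2(L)\lesssim\sum_{L\le\sqrt A}\big(L^{-1/2}A^{-1/2}+L^{1/3}A^{-2/3}\big)+\sum_{L>\sqrt A}L^{-1}\lesssim A^{-1/2}.\tag{16}$$
Similarly, for $A\ge1$ and $\frac12<s\le\frac34$,
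$$\sum_LL^{-2s}\Sigma_1(L)\lesssim\sum_{L\le\sqrt A}\big(L^{\frac34-2s}A^{-\frac14}+L^{\frac53-2s}A^{-\frac13}\big)+\sum_{L>\sqrt A}L^{1-2s}\lesssim A^{-\frac14}+A^{\frac12-s}\lesssim A^{\frac12-s}.\tag{17}$$

**The second bound in (14).** Let $u=\operatorname{curl}^{-1}w=\operatorname{curl}(-\Delta)^{-1}w$. On the mode $k$, the operator $(-\Delta)^{-1}$ is convolution over $\mathbb R$ with $e^{-|k||y|}/(2|k|)$, applied to the periodic extension. Thus
$$|u_k(z)|\lesssim\int_{\mathbb R}e^{-|k||y|}|w_k(z-y)|\,dy\lesssim\Big(\int_{\mathbb R}e^{-|k||y|}\mu_k(z-y)^{-2}dy\Big)^{1/2}D_k(w)^{1/2}.$$
The Cauchy–Schwarz inequality in $k$ gives
$$|u_{\ne}(x)|^2\lesssim D(w)\sum_LL^{-1}\Sigma_2(L),$$
and (16) applies.

**The bound (15).** We have $A|k\cdot V'|\le\mu_k^3$ and $A|k\cdot V''|\le A|k|\le\mu_k^4$. Hence
$$|\partial_z\mu_k|=\tfrac13\mu_k^{-5}A^2|k\cdot V'|\,|k\cdot V''|\le\tfrac13\mu_k^2.$$
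Since $\mu_k\ge1$, it follows that
$$\sup_z\mu_k|w_k|^2\lesssim\int\mu_k|w_k|^2+\int\big|\partial_z(\mu_k|w_k|^2)\big|\lesssim D_k(w).$$
Therefore
$$|\Lambda^{-1}w_{\ne}(x)|^2\lesssim D(w)\sum_{k\ne0}|k|^{-2s}\mu_k(z)^{-1},$$
and (17) applies. ∎

## 5. Global regularity

**Proposition 9.** There is an absolute constant $C_0$ with the following property. Let $\xi\in\mathcal X^0_T$ solve (1) with $v=a(t)V$, where $0<A\le a\le16A$. Suppose that $\|\xi(0)\|^2+\int_0^T\|f\|^2\le K^2$ with $K>0$, and put $\delta=4C_0A^{-1/4}$. If $\delta K\le\frac1{16}$, then
$$\|\mathcal L_u\xi\|_{L^2(0,T;H^{-1})}\le\delta K^2,\qquad\|\xi(t)\|^2+\int_0^t\|\xi\|_1^2\le\Big(\frac{17}{16}K\Big)^2\quad(t\le T).$$

*Proof.* Since $u$ is divergence free with mean zero, $\bar u=(\bar u_1(z),\bar u_2(z),0)$. Consequently $\bar u\times\bar\xi=\nabla(|\bar u|^2/2)$, and
$$\mathcal L_u\xi=-\operatorname{curl}\big(u_{\ne}\times\xi+\bar u\times\xi_{\ne}\big).$$
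The one-dimensional Sobolev inequality gives $\|\bar u\|_{L^\infty}\lesssim\|\xi\|$. By (14),
$$\|\mathcal L_u\xi\|_{-1}\le\|u_{\ne}\|_{L^\infty}\|\xi\|+\|\bar u\|_{L^\infty}\|\xi_{\ne}\|\lesssim A^{-1/4}\|\xi\|\,D(\xi)^{1/2}.$$

Let $B(t)=\|\mathcal L_u\xi\|_{L^2(0,t;H^{-1})}$. This function is finite and continuous, and $B(0)=0$. Apply Proposition 7 on $[0,t]$ with $F=\operatorname{curl}f-\mathcal L_u\xi$. Then $E\le K+B(t)$, so for an absolute constant $C_0$,
$$B(t)\le C_0A^{-1/4}(K+B(t))^2.\tag{18}$$
If $B(t)\le K$, then (18) gives $B(t)\le\delta K^2\le K/16$. By continuity this bound holds on all of $[0,T]$. The second assertion follows from (13). ∎

Set $C_*=(64C_0)^4$. Then the condition $\delta K\le\frac1{16}$ is equivalent to $A\ge C_*K^4$. Zero data give the zero solution, so we assume below that the data are nonzero.

### Proof of Theorem 1

Proposition 9 applies on every interval $[0,T]$ with $T<\tau$. Hence $\|\xi\|$ stays bounded and $\tau=\infty$. The stated estimate follows from $(17/16)^2<2$.

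Now let $f=0$, and suppose $y=\|\xi(t_0)\|\le K$. For $t\ge t_0$, split $\xi$ into two solutions of the linear equation: one with datum $\xi(t_0)$ and no source, and one with zero datum and source $-\mathcal L_u\xi$. Poincaré's inequality bounds the first by $e^{-(t-t_0)}y$. Propositions 7 and 9 bound the second by $\delta y^2$. Thus
$$\|\xi(t)\|\le e^{-(t-t_0)}y+\delta y^2.$$

Let $y_j=\|\xi(j)\|$. Since $e^{-1}+\frac1{16}<\frac12$, induction gives $y_j\le2^{-j}K$. For $t\in[j,j+1]$ we have $\|\xi(t)\|\le e^{-(t-j)}y_j(1+e\delta y_j)$. Iterating,
$$\|\xi(t)\|\le e^{-t}\|\xi_0\|\prod_{j\ge0}(1+e\delta y_j)\le e^{-t}\|\xi_0\|\exp(e/8)\le2e^{-t}\|\xi_0\|.\qquad∎$$

### Proof of Theorem 2

Suppose that $\|\xi\|$ first reaches $2K$ at a time $t_1<\tau$. Since $\|\xi_0\|\le K$, there is a last time $t_0<t_1$ with $\|\xi(t_0)\|=K$.

On $[t_0,t_1]$, the amplitude $a(t)=\gamma\|\xi(t)\|^4$ lies in $[A,16A]$, where $A=\gamma K^4$. The data on this interval have size at most $\sqrt2K$, and $A\ge C_*(\sqrt2K)^4$. Proposition 9 gives
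$$\|\xi(t_1)\|\le\tfrac{17}{16}\sqrt2\,K<2K,$$
a contradiction. Hence $\|\xi\|<2K$ on $[0,\tau)$, and $\tau=\infty$. ∎

### Proof of Theorem 3

The multiplier $\Lambda$ commutes with $\Delta$, $\Pi$ and $\mathcal T$, and $\|\Lambda g\|_m\le\|g\|_{m+s}$. For $T<\tau$, the field $w=\Lambda u\in\mathcal X^0_T$ therefore solves
$$\partial_tw=\Delta w+A\mathcal Tw+\Lambda f-\Lambda\Pi(u\cdot\nabla u).$$
Let $B(T)=\|\Lambda\Pi(u\cdot\nabla u)\|_{L^2(0,T;H^{-1})}$. Proposition 7 applies with $E\le K_s+B(T)$. With time norms taken over $[0,T]$, we obtain
$$\|u_{\ne}\|_{L^2_tL^\infty_x}\lesssim A^{-(2s-1)/4}E,\qquad\|w_{\ne}\|_{L^4_tL^2_x}\lesssim A^{-1/8}E,\qquad\|\bar u\|_{L^4_tL^\infty_x}\lesssim E.\tag{19}$$
The first bound follows from (15). The second interpolates between (14) and $\sup_t\|w\|\le E$. The third follows from $\bar u=\bar w$ and $\|\bar w\|_{L^\infty}^2\lesssim\|\bar w\|\,\|\bar w\|_1$.

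Since $\bar u\cdot\nabla\bar u=0$,
$$u\cdot\nabla u=\operatorname{div}\big(u_{\ne}\otimes u_{\ne}+\bar u\otimes u_{\ne}+u_{\ne}\otimes\bar u\big).$$
For the first product, apply the inequality $\|gh\|_{H^s(\mathbb T^2)}\lesssim\|g\|_{L^\infty}\|h\|_{H^s}+\|h\|_{L^\infty}\|g\|_{H^s}$ on each horizontal slice. For the other two, note that $\Lambda$ commutes with multiplication by $\bar u(z)$. This gives
$$\|\Lambda\Pi(u\cdot\nabla u)\|_{-1}\lesssim\big(\|u_{\ne}\|_{L^\infty}+\|\bar u\|_{L^\infty}\big)\|w_{\ne}\|.$$
Since $A\ge1$ and $(2s-1)/4\le1/8$, the bounds (19) yield
$$B(T)\lesssim A^{-(2s-1)/4}(K_s+B(T))^2.$$
If $C_s$ is large enough, the continuity argument after (18) gives $B(T)\le K_s$ for all $T<\tau$. Then (19) holds with $E\le2K_s$, and (5) excludes $\tau<\infty$. ∎

## 6. Optimality: proof of Theorem 4

We place a small copy of a whole-space flow on a trajectory of $-v$. A related rescaling and insertion of the blow-up solution is used in [CCN].

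### 6.1 Transplanting a flow

Let $U(t,x)$ be smooth, divergence free, and supported in the ball $B_\rho\subset\mathbb R^3$, where $\rho\ge1$. Let $0<\ell\le1/\rho$, and let $y(t)$ solve $\dot y=-v(t,y)$ with $y(0)=0$. Define
$$\tilde u(t,x)=\ell^{-1}U\Big(\frac t{\ell^2},\frac{x-y(t)}\ell\Big),\qquad\tilde\xi=\operatorname{curl}\tilde u,\qquad\tilde v=v-v(t,y(t)).\tag{20}$$
The support of $\tilde u$ has radius at most 1, so we may regard $\tilde u$ as a field on $\mathbb T^3$. It has mean zero, because $U$ is compactly supported and divergence free.

The translation contributes the term $v(t,y(t))\cdot\nabla\tilde u=v\cdot\nabla\tilde u-\tilde v\cdot\nabla\tilde u$ to $\partial_t\tilde u$. On the support of $\tilde u$ we have $|\tilde v|\le A\rho\ell$. Changing variables,
$$\big\||\tilde v|\,|\nabla\tilde u|\big\|_{L^2_{t,x}}\lesssim\ell^{-1/2}(A\rho\ell^2)\,\|\nabla U\|_{L^2_{t,x}}.\tag{21}$$
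Since $\tilde v$ is divergence free, we also have
$$\|\Pi(\tilde v\cdot\nabla\tilde\xi)\|_{-1}\lesssim\big\||\tilde v|\,|\nabla\tilde u|\big\|_{L^2}.\tag{22}$$
For a force $F$ on $\mathbb R^3$, write $\tilde F=\ell^{-3}F(t/\ell^2,(x-y(t))/\ell)$. Then $\|\tilde F\|_{L^2_{t,x}}\lesssim\ell^{-1/2}\|F\|_{L^2_{t,x}}$.

### 6.2 Parts (a) and (b)

We use the following result.

**Forced blow-up** ([O, Theorem 1.1]; see [LR] for a second proof). *There exist $F\in C_c^\infty((0,\infty)\times\mathbb R^3)$ and smooth $U,P$ on $[0,1)\times\mathbb R^3$, supported in a fixed compact set in space, such that*
$$\partial_tU+U\cdot\nabla U+\nabla P=\Delta U+F,\qquad\operatorname{div}U=0,\qquad U(0)=0,$$
*and $\limsup_{t\uparrow1}\|U(t)\|_{L^\infty}=\infty$.*

The energy identity gives $\nabla U\in L^2((0,1)\times\mathbb R^3)$. Moreover $\int_0^1\|U\|_{L^\infty}^2dt=\infty$. Otherwise the estimate
$$\tfrac d{dt}\|U\|_{H^2}^2\lesssim(1+\|U\|_{L^\infty}^2)\|U\|_{H^2}^2+\|F\|_{H^2}^2$$
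would keep $U$ bounded.

Choose $\rho\ge1$ so that $B_\rho$ contains the spatial supports of $U$, $P$ and $F$. Take $\ell=A^{-1/2}/\rho$ in (20). On $[0,\ell^2)$, the field $\tilde\xi$ solves (1) with zero initial datum and
$$f=\Pi\tilde F-\operatorname{curl}^{-1}\Pi(\tilde v\cdot\nabla\tilde\xi).$$
Put $f=0$ for $t\ge\ell^2$. By (21) and (22), $K\lesssim\ell^{-1/2}\lesssim A^{1/4}$.

By uniqueness, $\tilde\xi$ is the solution on $[0,\ell^2)$. Since $\tilde u\notin L^2(0,\ell^2;L^\infty)$, inequality (4) shows that $\tilde u\notin\mathcal X^1_{\ell^2}$. Hence $\tau=\ell^2$, which proves (a).

Likewise, $\tilde u$ solves (2) on $[0,\ell^2)$ with $f=\Pi g$, where $g=\tilde F-\tilde v\cdot\nabla\tilde u$. We again put $f=0$ for $t\ge\ell^2$. At each time, $g$ is supported in a ball of radius $\rho\ell$. Let $\frac1p=\frac12+\frac{1-s}3$. The dual Sobolev inequality and Hölder's inequality give
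$$\|\Pi g\|_{s-1}\lesssim\|g\|_{L^p}\lesssim\ell^{1-s}\|g\|_{L^2}.$$
Thus $K_s\lesssim\ell^{1/2-s}\lesssim A^{(2s-1)/4}$. As before, (4) gives $\tau=\ell^2$. This proves (b).

### 6.3 Part (c)

We use the case $s=1$ of X. Luo's theorem.

**Euler norm inflation** ([L]). *For every $\varepsilon>0$ there is a divergence-free datum in $C_c^\infty(\mathbb R^3)$, of $H^1$ norm at most $\varepsilon$, whose smooth Euler solution has $\dot H^1$ norm at least $1/\varepsilon$ at some time within its lifespan.*

For small viscosity $\nu$, the Navier–Stokes solution $u^\nu$ with the same datum stays smooth up to that time and converges to the Euler solution. This is classical [C]: the $H^3$ norm $h$ of the difference satisfies $h'\le C(h+h^2+\nu)$ with $h(0)=0$.

Setting $U(t,x)=\nu^{-1}u^\nu(t/\nu,x)$, we obtain an unforced solution $U\in C^1([0,T];H^3(\mathbb R^3))$ with viscosity one and
$$\|\operatorname{curl}U(T)\|_{L^2}\ge4M\|\operatorname{curl}U(0)\|_{L^2}>0.$$
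From now on, implicit constants may depend on $M$, $U$ and $T$. They do not depend on $A$, $v$, or the parameters $\eta,\rho,\ell$ below.

Let $0<\eta\le1$. Compactly supported smooth divergence-free fields are dense among the divergence-free fields of $H^3(\mathbb R^3)$. So there is a polynomial $W$ in $t$, with such fields as coefficients, satisfying $\|W-U\|_{C^1_tH^3_x}\le\eta$. Choose $\rho\ge1$ with $W$ supported in $B_\rho$. The vorticity $\Xi=\operatorname{curl}W$ satisfies
$$\partial_t\Xi+\mathcal L_W\Xi-\Delta\Xi=\operatorname{curl}G,$$
where
$$G=(\partial_t-\Delta)(W-U)-W\times\Xi+U\times\operatorname{curl}U,\qquad\|G\|_{L^2_{t,x}}\lesssim\eta.$$

Apply (20) to $W$, with $\ell=(\eta/A)^{1/2}/\rho$. Then $A\rho\ell^2\le\eta$. On $[0,T\ell^2]$, the field $\tilde\xi$ solves (1) with $\operatorname{curl}f$ replaced by
$$\mathcal R=\operatorname{curl}\tilde G-\Pi(\tilde v\cdot\nabla\tilde\xi).$$

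The field $\operatorname{curl}\tilde G$ is supported in a ball of radius 1. Let $\chi$ be a translate of a fixed cutoff, equal to 1 on that ball and supported in the concentric ball of radius 2. For $\phi\in H^1$,
$$|\langle\operatorname{curl}\tilde G,\phi\rangle|\lesssim\Big|\int_{\mathbb R^3}\tilde G\cdot\operatorname{curl}(\chi\phi)\Big|\lesssim\|\tilde G\|_{L^2(\mathbb R^3)}\|\phi\|_1.$$
With (21) and (22), this gives $\|\mathcal R\|_{L^2_tH^{-1}}\lesssim\eta\ell^{-1/2}$.

Let $\xi$ be the unforced solution with $\xi_0=\tilde\xi(0)$. For small $\eta$,
$$\ell^{-1/2}\lesssim\|\xi_0\|,\qquad\sup_t\|\tilde\xi(t)\|\lesssim\ell^{-1/2},\qquad\|\tilde\xi(T\ell^2)\|\ge3M\|\xi_0\|.$$
Suppose, for contradiction, that $\|\xi(t)\|\le M\|\xi_0\|$ throughout the lifespan. Then $\xi$ is global. Put $\zeta=\xi-\tilde\xi$. The Sobolev and Agmon inequalities give
$$\|u\times\xi-\tilde u\times\tilde\xi\|_{L^2}\le\|u\|_{L^6}\|\zeta\|_{L^3}+\|u-\tilde u\|_{L^\infty}\|\tilde\xi\|\lesssim\ell^{-1/2}\|\zeta\|^{1/2}\|\zeta\|_1^{1/2}.$$
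The transport term drops out of the energy estimate for $\zeta$. By Young's inequality,
$$\tfrac d{dt}\|\zeta\|^2\lesssim\ell^{-2}\|\zeta\|^2+\|\mathcal R\|_{-1}^2.$$
Gronwall's inequality on $[0,T\ell^2]$ gives $\|\zeta(T\ell^2)\|\lesssim\eta\ell^{-1/2}\lesssim\eta\|\xi_0\|$.

Fix $\eta$, depending only on $M$, so small that $\|\zeta(T\ell^2)\|\le\|\xi_0\|$. Then $\|\xi(T\ell^2)\|\ge2M\|\xi_0\|$, a contradiction. Since $\eta$ and $\rho$ now depend only on $M$, we have $\|\xi_0\|\le C_MA^{1/4}$. This proves (c). ∎
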